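# A short uniform proof of the PBW theorems for ıquantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Yang and Zhang constructed PBW bases of ıquantum groups of finite type and of the integral forms of their modified versions. We reprove both theorems without the classification of Satake diagrams and without ıcanonical bases. Integrality comes from one first-order $q$-difference equation.

## 1. Introduction

**Previous work.** Wang and Zhang [WZ1] constructed the relative braid symmetries $\mathbf T_i$ of ıquantum groups, and left open whether they preserve the integral form. Lu, Yang and Zhang [LYZ, Theorems A and B] used them to obtain PBW bases over $\mathbb Q(q)$ and over $\mathbb Z[q^{\pm1/2}]$. To my knowledge theirs is the only proof of these two theorems in full generality.

Several related results are known.

- Bao and Wang [BW2] proved integrality of the quasi $K$-matrix without classification, for parameters admitting a bar involution.
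- Wang and Zhang [WZ2] obtained integral braid symmetries in quasi-split type from explicit rank one formulas.
- Song and Zhang [SZ] obtained PBW bases for a different integral form, checking the rank one root vectors explicitly.
- Kolb and Yakimov [KY2] simplified several foundational results on quantum symmetric pairs.

**What is new.** We give a shorter proof of both theorems. It applies to every choice of rank one root vectors having the right leading terms and, for Theorem B, integrality.

| Used in [LYZ] | Here |
|---|---|
| Root vectors and their divided powers in eight rank one types | One substitution rule |
| The associated graded algebra [Le, Ko, KY1] | Deduced in Lemma 1 |
| Three constructions of ıdivided powers, and the expansion formulas of [BeW] | One generating function (Lemmas 3 and 4) |
| Case-by-case integrality of quasi $K$-matrices [BW1, Appendix A], [DK] | One induction (Lemma 6) |
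| ıCanonical bases over a larger ring, followed by descent | Not needed |

Apart from standard facts on quantum groups and Satake diagrams, the proof uses only the results of [WZ1] that define the $\mathbf T_i$. These are needed to state the theorems. The proof occupies §§3–5. Section 6 checks that the particular root vectors of [LYZ] are among those allowed.

**Credit.** The comparison of leading terms through quasi $K$-matrices and $\sigma^\imath$, and the final triangularity argument, follow [LYZ]. Lemma 6 adapts an argument of [BW2], with $\sigma$ in place of the bar involution. For $\mathfrak{sl}_2$, related $q$-orthogonal polynomials and products of $q$-exponentials appear in work of Koornwinder [Koo] and Rosengren [Ro].

## 2. Setting and statements

### 2.1. Quantum groups

We work over the algebraic closure $\mathbb F$ of $\mathbb Q(q)$. Put $\mathcal A=\mathbb Z[q^{\pm1}]$ and $R=\mathbb Z[q^{\pm1/2}]$.

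Let $U$ be a quantum group of finite type with index set $I$, weight lattice $X$ and coroot lattice $X^\vee$. Let $\widetilde U$ be its Drinfeld double, in which
$$[E_i,F_j]=\delta_{ij}\frac{K_i-K_i'}{q_i-q_i^{-1}}.$$
In $U$ we put $K_i'=K_i^{-1}$. The weights of $E_i,F_i$ are $\alpha_i,-\alpha_i$. For $\mu=\sum\mu_i\alpha_i\in\mathbb ZI$ write $K_\mu=\prod K_i^{\mu_i}$.

The anti-involution $\sigma$ fixes $E_i,F_i$ and exchanges $K_i,K_i'$; on $U$ it inverts every $K_h$, $h\in X^\vee$. Lusztig's symmetries $T_i=T''_{i,1}$ satisfy $\sigma T_i\sigma=T_i^{-1}$.

We use the following facts from [Lu1, Lu2], and their scalar extensions to $R$.

**(Q1)** If $w\alpha_i>0$, then $T_w(E_i^{(m)})\in U^+_{\mathcal A}$ and $T_w(F_i^{(m)})\in U^-_{\mathcal A}$. If $w\alpha_i=\alpha_j$, these are $E_j^{(m)}$ and $F_j^{(m)}$. Each reduced word for $w_0$ gives PBW bases of $U^\pm_{\mathcal A}$. The same holds in $\widetilde U$.

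**(Q2)** Multiplication, in either order, identifies $U^-_{\mathcal A}\otimes U^+_{\mathcal A}$ with $\dot U_{\mathcal A}1_\lambda$. Each $T_w$ is an automorphism of $\dot U_{\mathcal A}$, with $T_w1_\lambda=1_{w\lambda}$.

**(Q3)** The skew derivations $\partial_i^L={}_ir$ and $\partial_i^R=r_i$ of $U^+$ satisfy
$$F_iy-yF_i=\frac{K_i^{-1}\partial_i^L(y)-\partial_i^R(y)K_i}{q_i-q_i^{-1}}.$$
They commute, and $\partial_i^L\sigma=\sigma\partial_i^R$. Moreover $\partial_i^L(y)=0$ if $T_i(y)\in U^+$ [Lu1, 38.1.6].

**(Q4)** Let $L$ be a finite-dimensional simple module with highest weight vector $\eta$. Then $L_{\mathcal A}=U^-_{\mathcal A}\eta$ is $\dot U_{\mathcal A}$-stable and equals $U^+_{\mathcal A}\xi$ for a suitable lowest weight vector $\xi$. For fixed $\mu$, the map $y\mapsto y\xi$ is injective on $U_\mu^+$ if the highest weight is sufficiently dominant.

### 2.2. ıQuantum groups

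Fix a Satake diagram $(I=I_\circ\sqcup I_\bullet,\tau)$. Put $\theta=-w_\bullet\tau$ and $X_\imath=X/(1-\theta)X$. The image $\bar\mu\in X_\imath$ of a weight $\mu$ is its *class*. Thus $U$ and $\widetilde U$ are graded by classes.

For $\mu\in\mathbb ZI$ put $d(\mu)=\sum_{i\in I_\circ}\mu_i$. Then $d\tau=d$ and $d\theta=-d$.

For $i\in I_\circ$ let $\mathbf r_i=w_{\bullet,i}w_\bullet$, where $w_{\bullet,i}$ is the longest element for $I_\bullet\cup\{i,\tau i\}$. These involutions are the Coxeter generators of the relative Weyl group $W^\circ$. The elements of $W^\circ$ commute with $\tau$ and $w_\bullet$ and permute the black simple roots. Lengths in $W$ add along reduced words in the $\mathbf r_i$. They also add in $w_0=\mathbf w_0w_\bullet$, where $\mathbf w_0$ is the longest element of $W^\circ$. See [DK, §2] and [WZ1, §2].

The subalgebras $\widetilde U^\imath\subset\widetilde U$ and $U^\imath_\varsigma\subset U$ are generated by $E_j,F_j$ $(j\in I_\bullet)$, elements $B_i$ $(i\in I_\circ)$, and a group $\Gamma$.

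- In $\widetilde U^\imath$, we have $B_i=F_i+T_{w_\bullet}(E_{\tau i})K_i'$. The group $\Gamma$ is generated by the $K_iK'_{\tau i}$ $(i\in I_\circ)$ and $K_j,K_j'$ $(j\in I_\bullet)$.
- In $U^\imath_\varsigma$, we have $B_i=F_i+\varsigma_iT_{w_\bullet}(E_{\tau i})K_i^{-1}$ and $\Gamma=\{K_h:h\in X^\vee,\ \theta h=h\}$.

As throughout [LYZ], parameters are nonzero and balanced: $\varsigma_i=\varsigma_{\tau i}$.

In both cases $\Gamma$ is $\sigma$-stable and contains all $K_iK'_{\tau i}$ and all black $K_j$. Also, $K_\mu\in\Gamma$ implies $d(\mu)=0$. Let $U^{\imath0}$ be the span of $\Gamma$. Let $U^\imath_{[i]}$ be the subalgebra generated by $B_i$, $B_{\tau i}$, $\Gamma$ and the black subalgebra $U_\bullet$.

### 2.3. Relative braid symmetries

The distinguished parameters are $\varsigma_{\diamond,i}=-q^{-(\alpha_i,\alpha_i-\theta\alpha_i)/2}$. Let $\Psi$ be the automorphism of $\widetilde U$ that multiplies $E_i,K_i,K_i'$ by $\varsigma_{\diamond,i}^{1/2}$ for $i\in I_\circ$ and fixes the other generators. Put $\mathscr T_w=\Psi^{-1}T_w\Psi$. We quote [WZ1, Theorem 3.6, Proposition 3.12, Theorems 4.7 and 6.7].

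**(W1)** There is a unique formal sum $\Upsilon=\sum_{\mu\in\mathbb NI}\Upsilon^\mu$, with $\Upsilon^\mu\in\widetilde U^+_\mu$ and $\Upsilon^0=1$, that commutes with $\widetilde U_\bullet$ and $\Gamma$ and satisfies $B_i\Upsilon=\Upsilon\sigma(B_i)$ for $i\in I_\circ$. There is an anti-involution $\sigma^\imath$ of $\widetilde U^\imath$ that fixes the $B_i$ and agrees with $\sigma$ on the other generators. Thus $\sigma^\imath(u)\Upsilon=\Upsilon\sigma(u)$.

**(W2)** Let $\Upsilon_i$ be the element $\Upsilon$ of the subdiagram $I_\bullet\cup\{i,\tau i\}$. There is an automorphism $\mathbf T_i$ of $\widetilde U^\imath$, defined over $\mathbb Q(q)$, such that
$$\mathbf T_i^{-1}(u)\,\Upsilon_i=\Upsilon_i\,\mathscr T_{\mathbf r_i}^{-1}(u),\qquad \mathbf T_i=\sigma^\imath\mathbf T_i^{-1}\sigma^\imath .$$

Identities involving formal sums are read weight by weight.

The elements $B_i$ and $\sigma(B_i)$ have class $-\bar\alpha_i$. So the class zero part of $\Upsilon$ satisfies the equations defining $\Upsilon$, and likewise for $\Upsilon_i$. By uniqueness, **$\Upsilon$ and $\Upsilon_i$ have class zero**.

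Applying $\Psi$ and then setting $K_i'=K_i^{-1}$ carries the identities in (W1) and (W2) to $U^\imath_{\varsigma_\diamond}$, with $\mathscr T_w=T_w$ and $\mathbf T_i(K_h)=K_{\mathbf r_ih}$ [WZ1, §9.4]. We keep the same notation there.

For other parameters, $\mathbf T_i$ is defined by transport along $\Phi:U^\imath_{\varsigma_\diamond}\to U^\imath_\varsigma$. Here $\Phi$ multiplies the weight space $U_\mu$ by $\prod_{i\in I_\circ}(\varsigma_i/\varsigma_{\diamond,i})^{\mu_i/2}$.

### 2.4. Leading terms and lifts

Give elements of weight $\mu$ the *degree* $-d(\mu)$. Let $\operatorname{lt}u$ be the component of highest degree of $u\ne0$. Then $\operatorname{lt}B_i=F_i$, and $\operatorname{lt}(uu')=\operatorname{lt}u\operatorname{lt}u'$ whenever the right side is nonzero.

The modified algebra is $\dot U^\imath=\bigoplus_{\zeta\in X_\imath}U^\imath1_\zeta$. Here $U^\imath1_\zeta=U^\imath\otimes_{U^{\imath0}}\mathbb F$, with $K_h$ acting on $\mathbb F$ by $q^{\langle h,\zeta\rangle}$. For $u$ of class $\nu$ we have $u1_\zeta=1_{\zeta+\nu}u$.

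Call $u\in U$ *$\zeta$-integral* if $u1_\lambda\in\dot U_R$ for all $\lambda$ of class $\zeta$. The integral form
$$\dot U^\imath_R=\{z\in\dot U^\imath:z\dot U_R\subset\dot U_R\}$$
consists of the sums of elements $u1_\zeta$ with $u\in U^\imath$ $\zeta$-integral.

An *integral lift* of a nonzero $f\in U^-$ of weight $-\nu$ is a family $b=(b_\zeta)_{\zeta\in X_\imath}$ in $U^\imath$ such that each $b_\zeta$ is $\zeta$-integral, has class $-\bar\nu$, and has leading term $f$.

We write $b1_\zeta=b_\zeta1_\zeta$. Accordingly $(b'b)_\zeta=b'_{\zeta-\bar\nu}b_\zeta$ and $\mathbf T_i(b)_{\mathbf r_i\zeta}=\mathbf T_i(b_\zeta)$. A product of integral lifts is an integral lift of the product.

### 2.5. The theorems

Fix reduced words for $w_\bullet$ and for each $\mathbf r_i$ in $W$, and a reduced word $\mathbf w_0=\mathbf r_{i_1}\cdots\mathbf r_{i_\ell}$ in $W^\circ$. Write $\mathcal R^+(w)=\mathcal R^+\cap w\mathcal R^-$ for inversion sets.

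The word for $\mathbf r_i$ gives Lusztig root vectors $f_\gamma\in U^-$ for $\gamma\in\mathcal R^+(\mathbf r_i)$. Every $\beta\in\mathcal R^+(\mathbf w_0)$ is uniquely of the form
$$\beta=w\gamma,\qquad w=\mathbf r_{i_1}\cdots\mathbf r_{i_{j-1}},\quad\gamma\in\mathcal R^+(\mathbf r_{i_j}).$$
Its Lusztig root vector is $F_\beta=T_w(f_\gamma)$. Put $\mathbf T_w=\mathbf T_{i_1}\cdots\mathbf T_{i_{j-1}}$.

Let $F_\bullet^{\mathbf c},E_\bullet^{\mathbf d}$ be the PBW monomials of $U_\bullet^-,U_\bullet^+$. Exponents in parentheses denote divided powers. Products are ordered by the chosen words.

**Theorem A.** *For each $i\in I_\circ$ and $\gamma\in\mathcal R^+(\mathbf r_i)$ there is $b_\gamma\in\widetilde U^\imath_{[i]}$, defined over $\mathbb Q(q)$, with $\operatorname{lt}b_\gamma=f_\gamma$. For any such choice put $B_\beta=\mathbf T_w(b_\gamma)$ and $B^{\mathbf a}=\prod B_\beta^{a_\beta}$. Then the monomials $B^{\mathbf a}F_\bullet^{\mathbf c}E_\bullet^{\mathbf d}$ form a $\widetilde U^{\imath0}$-basis of $\widetilde U^\imath$, over $\mathbb F$ and over $\mathbb Q(q)$.*

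**Theorem B.** *Suppose $\varsigma_i\in q^{\mathbb Z}\varsigma_{\diamond,i}$ for all $i\in I_\circ$. For $\gamma\in\mathcal R^+(\mathbf r_i)$, each $f_\gamma^{(m)}$ has an integral lift $b_\gamma^{(m)}$ in $U^\imath_{[i]}$. For any such choice put $B_\beta^{(m)}=\mathbf T_w(b_\gamma^{(m)})$ and $B^{(\mathbf a)}=\prod B_\beta^{(a_\beta)}$. Then the monomials $B^{(\mathbf a)}F_\bullet^{(\mathbf c)}E_\bullet^{(\mathbf d)}1_\zeta$, $\zeta\in X_\imath$, form an $R$-basis of $\dot U^\imath_R$.*

We will compare these monomials with an ordinary PBW basis:
$$\text{the products }F^{(\mathbf a)}F_\bullet^{(\mathbf c)}\text{ form an $\mathcal A$-basis of }U^-_{\mathcal A}.\tag{1}$$
To see this, append to the word for $\mathbf w_0$ the word for $w_\bullet$, relabelled by the permutation $\mathbf w_0^{-1}$ of $I_\bullet$. By (Q1), $T_{\mathbf w_0}$ acts on $U_\bullet$ as the diagram automorphism undoing this relabelling. So (1) is the PBW basis of the resulting word for $w_0$.

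## 3. Proof of Theorem A

In Lemmas 1 and 2, $(U,U^\imath)$ denotes either $(\widetilde U,\widetilde U^\imath)$ or $(U,U^\imath_{\varsigma_\diamond})$.

A weight $\mu$ of class zero satisfies $\theta\mu=-\mu$, whereas $\theta$ fixes $\mathbb ZI_\bullet$. So a nonzero $\mu\in\mathbb NI$ of class zero has $d(\mu)>0$.

Now let $\Xi$ be a formal sum of class zero, with components in $U^+$ and constant term $1$. Its other components have negative degree. Hence, for nonzero $a,a'\in U$,
$$a\,\Xi=\Xi\,a'\quad\Longrightarrow\quad\operatorname{lt}a=\operatorname{lt}a'.\tag{2}$$
In particular, (W1) gives
$$\operatorname{lt}\sigma^\imath(u)=\sigma(\operatorname{lt}u).\tag{3}$$

The next lemma is a form of the basis theorem of Letzter and Kolb [Le, Ko]. We deduce it from (3). The algebra $H$ in the proof is the algebra $U^{\mathrm{poly}}$ of [KY1].

**Lemma 1.** *The leading term of every nonzero $u\in U^\imath$ lies in $P=U^-U_\bullet^+U^{\imath0}$. Consequently, a family in $U^\imath$ whose leading terms form a $U^{\imath0}$-basis of $P$ is a $U^{\imath0}$-basis of $U^\imath$.*

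*Proof.* Let $C=\{K_\nu^{-1}g:\nu\in\mathbb NI,\ g\in\Gamma\}$. Since $K_i'\in K_{\tau i}^{-1}\Gamma$, this monoid contains all $K_i'$, and $\sigma(C)=C^{-1}$. Put
$$H=\sum_{\mu\in\mathbb NI}U^-\,U_\mu^+\,K_\mu^{-1}C.$$
The $q$-commutator of $E_iK_i^{-1}$ with $F_i$ is a combination of $1$ and $K_i'K_i^{-1}$, both of which lie in $C$. So $H$ is a graded subalgebra, and it is unchanged if $U^-$ and $U^+_\mu$ are interchanged in its definition. Hence $\sigma(H)\subset U^-U^+C^{-1}$.

The algebra $H$ contains $U^\imath$, because $K_i'\in K_{w_\bullet\alpha_{\tau i}}^{-1}\Gamma$. So $\operatorname{lt}u\in H$, and by (3) also $\operatorname{lt}u\in\sigma(H)$.

By the triangular decomposition, $\operatorname{lt}u$ is therefore a sum of elements of spaces $U^-U_\mu^+k$ with
$$k=K_{\mu+\nu}^{-1}g=K_{\nu'}g',\qquad \nu,\nu'\in\mathbb NI,\quad g,g'\in\Gamma .$$
Then $K_{\mu+\nu+\nu'}\in\Gamma$, so $d(\mu+\nu+\nu')=0$. Thus $\mu,\nu\in\mathbb NI_\bullet$ and $k\in\Gamma$. This proves $\operatorname{lt}u\in P$.

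For the last assertion, independence follows by taking the highest degree part of a relation. Spanning follows by induction on the degree of $\operatorname{lt}u$, since $P$ lies in degrees $\ge0$. ∎

**Lemma 2.** *Let $w=\mathbf r_{i_1}\cdots\mathbf r_{i_{j-1}}$ and $i=i_j$. If $b\in U^\imath_{[i]}$ has leading term $f\in U^-$, then $\operatorname{lt}\mathbf T_w(b)=T_w(f)$.*

*Proof.* For $0\le k\le j-1$ put $w_k=\mathbf r_{i_1}\cdots\mathbf r_{i_k}$ and
$$S_k=\mathscr T_{\mathbf r_{i_1}}^{-1}\cdots\mathscr T_{\mathbf r_{i_k}}^{-1}=\sigma\mathscr T_{w_k}\sigma,\qquad u_k=S_k\,\mathbf T_{i_{k+1}}^{-1}\cdots\mathbf T_{i_{j-1}}^{-1}\,\sigma^\imath(b).$$
Applying $S_{k-1}$ to (W2) gives $u_{k-1}\Xi=\Xi u_k$, where $\Xi=S_{k-1}(\Upsilon_{i_k})$.

The element $w_{k-1}$ sends the simple roots of $I_\bullet\cup\{i_k,\tau i_k\}$ to positive roots. So $\Xi$ has components in $U^+$, by (Q1). It has class zero because $w_{k-1}$ commutes with $\theta$. By (2), all $u_k$ have the same leading term.

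The first of them is $u_0=\sigma^\imath\mathbf T_w(b)$. Its leading term is $\sigma(\operatorname{lt}\mathbf T_w(b))$, by (3).

The last is $u_{j-1}=S_{j-1}\sigma^\imath(b)$. The weights of $\sigma^\imath(b)$ are supported on $I_\bullet\cup\{i,\tau i\}$. On such weights, $w$ multiplies $d$ by the positive number $d(w\alpha_i)=d(w\alpha_{\tau i})$. So $\operatorname{lt}u_{j-1}=S_{j-1}\sigma(f)=\sigma\mathscr T_w(f)$.

Finally $\mathscr T_w(f)=T_w(f)$, because $f$ and $T_w(f)$ lie in $U^-$, which $\Psi$ fixes. ∎

**Proof of Theorem A.** Write $f_\gamma$ as a linear combination of words of weight $-\gamma$ in the $F_k$. Replace $F_i,F_{\tau i}$ by $B_i,B_{\tau i}$. This gives an element $b_\gamma$ with leading term $f_\gamma$.

For any choice of the $b_\gamma$, Lemma 2 gives $\operatorname{lt}B_\beta=F_\beta$. So the monomials have leading terms $F^{\mathbf a}F_\bullet^{\mathbf c}E_\bullet^{\mathbf d}$, which form a $\widetilde U^{\imath0}$-basis of $P$ by (1). Lemma 1 gives the theorem over $\mathbb F$. The monomials are defined over $\mathbb Q(q)$, so it holds there too. ∎

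## 4. A generating function for ıdivided powers

Work in $U^\imath_\varsigma$ with all $\varsigma_i\in R$. Fix $i\in I_\circ$ and put
$$p=q_i^{-2},\quad c=p-1,\quad x=T_{w_\bullet}(E_{\tau i}),\quad F=F_i,\quad Y=\varsigma_i\,xK_i^{-1},\quad B=B_i=F+Y.$$
Call $i$ *split* if $w_\bullet\alpha_{\tau i}=\alpha_i$; then $x=E_i$. Otherwise $s_iw_\bullet\alpha_{\tau i}>0$, so $T_i(x)\in U^+$ and $\partial_i^L(x)=0$. Put
$$Z=q_i^{-1}\varsigma_i\,\partial_i^R(x),\qquad V=\begin{cases}q_i^{-1}\varsigma_iK_i^{-2}&\text{if $i$ is split,}\\0&\text{otherwise.}\end{cases}$$
Since $FY-pYF=\varsigma_i(Fx-xF)K_i^{-1}$, (Q3) gives the first of the relations
$$c\,(FY-pYF)=Z-V,\qquad VY=p^2YV,\qquad FV=p^2VF.\tag{4}$$
The other two are immediate.

The element $Z$ commutes with $F$ and $Y$. Indeed, its weight shows that $Z\in U_\bullet^+$, and each black $E_j$ commutes with $F$. Applying $T_{w_\bullet}$ to $[F_{\tau j},E_{\tau i}]=0$ gives $[K_j^{-1}E_j,x]=0$. This says $E_jx=q^{-(\alpha_i,\alpha_j)}xE_j$, so $E_jY=YE_j$.

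Write $(n)=1+p+\dots+p^{n-1}$ and $(n)!=(1)\cdots(n)$. The $q$-exponential
$$e(z)=\sum_{n\ge0}\frac{z^n}{(n)!}=\sum_{n\ge0}q_i^{\binom n2}\frac{z^n}{[n]_i!}$$
satisfies $e(pz)=(1+cz)e(z)$. Let $g$ be the power series determined by
$$g(0)=1,\qquad g(p^2z)=(1-z)g(z).$$

**Lemma 3.** *The series $G(t)=e(tY)\,g(t^2V)\,e(tF)$ satisfies*
$$G(pt)=(1+ctB-t^2Z)\,G(t).$$

*Proof.* Induction from (4) gives
$$cFY^n=cp^nY^nF+(n)\,Y^{n-1}(Z-p^{n-1}V).\tag{5}$$
Multiply by $t^{n+1}/(n)!$ and sum over $n$:
$$(ctF-t^2Z)\,e(tY)=e(ptY)\,(ctF-t^2V).$$
Adding $(1+ctY)e(tY)=e(ptY)$ gives the first identity below. The other two follow from $FV=p^2VF$ and the equations for $g$ and $e$.
$$\begin{aligned}
(1+ctB-t^2Z)\,e(tY)&=e(ptY)\,(1+ctF-t^2V),\\
(1+ctF-t^2V)\,g(t^2V)&=g(p^2t^2V)\,(1+ctF),\\
(1+ctF)\,e(tF)&=e(ptF).
\end{aligned}$$
Apply the three identities in turn. ∎

For $n\in\mathbb Z$ let $v_n=q_i^{2n-1}\varsigma_i$ if $i$ is split, and $v_n=0$ otherwise. Define $D_{i,n}^{(m)}$ by
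$$G_n(t):=e(tY)\,\frac{g(t^2V)}{g(t^2v_n)}\,e(tF)=\sum_{m\ge0}q_i^{\binom m2}D_{i,n}^{(m)}\,t^m.\tag{6}$$

**Lemma 4.** *Let $D=D^{(m)}_{i,n}$.*

1. *$D$ is a polynomial in the commuting elements $B$ and $Z$.*
2. *$D-F_i^{(m)}$ is a sum of terms of weights $-m\alpha_i+k(\alpha_i-\theta\alpha_i)$ with $k\ge1$.*
3. *$D1_\lambda$ and $\sigma(D)1_\lambda$ lie in $\dot U_R$ for all $\lambda\in X$, provided that $\langle h_i,\lambda\rangle\equiv n\pmod 2$ when $i$ is split.*

*Proof.* Lemma 3 gives
$$(1-v_nt^2)\,G_n(pt)=(1+ctB-t^2Z)\,G_n(t).\tag{7}$$
This determines the coefficients of $G_n$ recursively as polynomials in $B$ and $Z$, which proves part 1. Part 2 is read off from (6).

For part 3, the divided powers of $F$, $Y$ and $\sigma(Y)$ preserve $\dot U_R$, by (Q1). This settles the nonsplit case.

In the split case these elements preserve the parity of $\langle h_i,\lambda\rangle$. So the middle factor of (6), or its image under $\sigma$, is evaluated at weights where $V$ and $\sigma(V)$ act by scalars of the form $p^{2k}v_n$, $k\in\mathbb Z$. The ratio $g(p^{2k}z)/g(z)$ is a finite product of factors $(1-p^{2a}z)^{\pm1}$, $a\in\mathbb Z$. Hence the middle factor becomes an element of $R[[t]]$. ∎

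If $i$ is split then $\theta h_i=-h_i$, so the parity of $\langle h_i,\lambda\rangle$ depends only on the class of $\lambda$. For each class choose an $n$ of that parity; in the nonsplit case $n$ is irrelevant. By Lemma 4, the elements $D_{i,n}^{(m)}$ then form an integral lift of $F_i^{(m)}$.

## 5. Proof of Theorem B

Under the hypothesis of Theorem B, $\Phi$ multiplies each weight space of $U$ by a unit of $R$. It therefore preserves integrality and carries integral lifts to unit multiples of integral lifts. So we may assume $\varsigma=\varsigma_\diamond$.

The next lemma is a case of the "fundamental lemma" of quantum symmetric pairs (see [BW2, KY2]). Given (W1), it takes a few lines.

**Lemma 5.** $\sigma(Z)=Z$.

*Proof.* Let $y$ be the component of $\Upsilon_i$ of weight $\alpha_i-\theta\alpha_i$. The component of weight $-\theta\alpha_i$ in $B\Upsilon_i=\Upsilon_i\sigma(B)$ reads
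$$Fy-yF=\sigma(Y)-Y=\varsigma_i\,q^{-(\alpha_i,\theta\alpha_i)}\big(\sigma(x)K_i-K_i^{-1}x\big).$$
By (Q3), $\partial_i^Ly=\kappa x$ and $\partial_i^Ry=\kappa\,\sigma(x)$ for one nonzero scalar $\kappa$. The two derivations commute, so $\partial_i^Rx=\partial_i^L\sigma(x)=\sigma(\partial_i^Rx)$. ∎

**Lemma 6.** *All components of $\Upsilon_i$ and $\Upsilon_i^{-1}$ lie in $U_R^+$.*

*Proof.* For $k\in\{i,\tau i\}$ let $D=D_{k,n}^{(m)}$. For every other $k\in I$ let $D=F_k^{(m)}$. In all cases
$$D\,\Upsilon_i=\Upsilon_i\,\sigma(D).\tag{8}$$
For $k\in\{i,\tau i\}$ this follows from (W1), Lemma 4(1) and Lemma 5. For black $k$ it is part of (W1). For the remaining $k$, the generator $E_k$ does not occur in $\Upsilon_i$.

Let $L$ be as in (Q4). We show that $\Upsilon_iL_R\subset L_R$ by descending induction on weights, starting from $\Upsilon_i\eta=\eta$.

Every other weight space of $L_R$ is spanned by vectors $F_k^{(m)}v$, where $m\ge1$ and $v\in L_R$ has some weight $\lambda$. Take $n=\langle h_k,\lambda\rangle$. By Lemma 4,
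$$\sigma(D)v=F_k^{(m)}v+v',$$
where $v'\in L_R$ involves only weights higher than $\lambda-m\alpha_k$. By (8),
$$\Upsilon_iF_k^{(m)}v=D\,\Upsilon_iv-\Upsilon_iv'.$$
By induction, $\Upsilon_iv$ and $\Upsilon_iv'$ lie in $L_R$. The weights of $\Upsilon_iv$ have class $\bar\lambda$, and $D$ is $\bar\lambda$-integral. So the right side lies in $L_R$, which completes the induction.

In particular $\Upsilon_i^\mu\xi\in U_R^+\xi$. Taking the highest weight sufficiently dominant gives $\Upsilon_i^\mu\in U_R^+$. The claim for $\Upsilon_i^{-1}$ follows because $\Upsilon_i^0=1$. ∎

**Lemma 7.** *If $u\in U^\imath$ is $\zeta$-integral of class $\nu$, then $\mathbf T_i(u)$ is $\mathbf r_i\zeta$-integral of class $\mathbf r_i\nu$.*

*Proof.* By (W2),
$$T_{\mathbf r_i}^{-1}\big(\mathbf T_i(u)\big)=\Upsilon_i^{-1}u\,\Upsilon_i.$$
The components of $\Upsilon_i^{\pm1}$ lie in $U_R^+$ and have class zero. So each weight component of the right side is a finite sum of $\zeta$-integral elements of class $\nu$. The left side has only finitely many components. Apply $T_{\mathbf r_i}$ and (Q2). ∎

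**Proof of Theorem B.** Write $f_\gamma^{(m)}\in U^-_{\mathcal A}$ as an $\mathcal A$-linear combination of products of divided powers $F_k^{(a)}$, each product having weight $-m\gamma$. Replace each white $F_k^{(a)}$ by its integral lift from §4. This gives an integral lift $b_\gamma^{(m)}$ in $U^\imath_{[i]}$.

For any choice of the $b_\gamma^{(m)}$, Lemmas 2 and 7 show that $B_\beta^{(m)}$ is an integral lift of $F_\beta^{(m)}$.

Fix $\zeta$. The monomials of the theorem have the form $M1_\zeta$, where $M\in U^\imath$ is $\zeta$-integral and
$$\operatorname{lt}M=F^{(\mathbf a)}F_\bullet^{(\mathbf c)}E_\bullet^{(\mathbf d)}.$$
By (1) and Lemma 1, the $M1_\zeta$ form an $\mathbb F$-basis of $U^\imath1_\zeta$.

Suppose $u=\sum c_MM$, with $c_M\in\mathbb F$, is $\zeta$-integral. Choose $\lambda$ of class $\zeta$. The highest degree component of $u1_\lambda$ lies in $\dot U_R$. It equals $\sum c_M(\operatorname{lt}M)1_\lambda$, summed over the $M$ of highest degree that occur.

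By (1) and (Q2), the elements $(\operatorname{lt}M)1_\lambda$ are part of an $R$-basis of $\dot U_R1_\lambda$. So these coefficients $c_M$ lie in $R$. Subtract the corresponding terms from $u$ and repeat. Thus all $c_M$ lie in $R$. ∎

## 6. The root vectors of Lu, Yang and Zhang

This section is not used above. It shows that the choices made in [LYZ] satisfy the hypotheses of Theorems A and B.

Their rank one vectors [LYZ, §3 and §5.5] are built by the following rule. Express $f_\gamma$, or $f_\gamma^{(m)}$, through black divided powers and elements $T_u^{-1}(F_k^{(a)})$, where $u\in W_\bullet$ and $k\in\{i,\tau i\}$. For $f_\gamma^{(m)}$ the coefficients lie in $R$. Then replace $F_k^{(a)}$ by an ıdivided power $B_k^{(a)}$, where $B_k^{(1)}=B_k$.

A few displayed formulas in their §5.5 contain misprints, and we follow the rule as their integrality proof uses it. In particular, in types CII and FII we read $B_\beta^m/[m]!$ as $T_u^{-1}(B_i^{(m)})$.

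The automorphism $T_u$ preserves degrees and $\dot U_R$. It also preserves $U^\imath_{[i]}$ ([BW1, Theorem 4.2], [WZ1]). So the hypothesis of Theorem A holds. For Theorem B it suffices to show that their $B_i^{(m)}$ is an integral lift of $F_i^{(m)}$. Its definition has three cases, and we use the notation of §4.

**(a) $\tau i\ne i$.** Here $B_i^{(m)}=B^m/[m]_i!$. Since $Z=0$ and $v_n=0$, this equals $D_{i,n}^{(m)}$ by (7).

**(b) $i$ split.** Choose $s$ with $s^2=q_i\varsigma_i$, and put
$$P_m=\frac1{[m]_i!}\prod_{a=0}^{m-1}\big(B-s[m-1-2a]_i\big).$$
For $m\ge1$, their $B_i^{(m)}$ is $P_m$ on classes of parity $m-1$, and $BP_{m-1}/[m]_i$ on classes of parity $m$. We claim that these are $D_{i,m-1}^{(m)}$ and $D_{i,m-2}^{(m)}$, so that Lemma 4 applies.

By (7), $D_{i,n}^{(m)}$ is a polynomial in $B$ of degree $m$ and parity $m$, with leading coefficient $1/[m]_i!$. At $B=s[k]_i$, equation (7) becomes
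$$\frac{G_n(pt)}{G_n(t)}=\frac{(1-q_i^{k-1}st)(1+q_i^{-k-1}st)}{(1-q_i^{n-1}st)(1+q_i^{n-1}st)}.$$
For $n\ge0$ and $k\in\{n,n-2,\dots,-n\}$, its solution is
$$G_n(t)=\prod_{0\le a<(n-k)/2}(1-p^aq_i^{n-1}st)\prod_{0\le a<(n+k)/2}(1+p^aq_i^{n-1}st),$$
which has degree $n$ in $t$. So for $m>n$ the polynomial $D_{i,n}^{(m)}$ vanishes at these $n+1$ values of $B$, and is divisible by $P_{n+1}$. Degree, parity and leading coefficient give the claim. The remaining case $D^{(1)}_{i,-1}=B$ is immediate.

**(c) $\tau i=i$, $i$ not split.** By (6), $D^{(m)}:=D_{i,n}^{(m)}=\sum_{a+b=m}q_i^{-ab}Y^{(a)}F^{(b)}$. This is the element $b_i^{(m)}$ of [BW2]. Following that paper, [LYZ] add a correction:
$$B_i^{(m)}=D^{(m)}+\frac q{q-q^{-1}}\sum_{k\ge1}q_i^{k(k+1)/2}\,\mathfrak Z^{(k)}D^{(m-2k)},\qquad \mathfrak Z=\frac Zc,\quad\mathfrak Z^{(k)}=\frac{\mathfrak Z^k}{[k]_i!}.$$
The added terms have lower degree and the same class. So we only need $\mathfrak Z^{(k)}\in(q-q^{-1})U_R^+$ for $k\ge1$. This divisibility comes from [BW2, §5]; here is a direct proof. As $\mathfrak Z$ is proportional to $\varsigma_i$, we may take $\varsigma_i=1$.

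By (5), $F^{(k)}Y^{(k)}\equiv q_i^{-\binom k2}\mathfrak Z^{(k)}$ modulo $UF$. So $\mathfrak Z^{(k)}\in U^+_{\mathcal A}$, by (Q2). It remains to see that its coefficients vanish at $q=\pm1$. At these points $[k]_i!$ is nonzero and $c$ has a simple zero. It therefore suffices to show that $(q-q^{-1})^2$ divides $\partial_i^R(x)$.

Suitably ordered PBW bases of $U^+_{\mathcal A}$ are orthogonal for Lusztig's bilinear form [Lu1, §38.2], with
$$(E^{(\mathbf d)},E^{(\mathbf d)})^{-1}=\prod_\gamma\prod_{a=1}^{d_\gamma}\big(1-q^{-a(\gamma,\gamma)}\big).\tag{9}$$
The element $x$ is a root vector in one such basis. Hence, for all $y\in U^+_{\mathcal A}$,
$$(\partial_i^Rx,y)=(1-q_i^{-2})(x,yE_i)\in\mathcal A .$$
So the coefficient of $E^{(\mathbf d)}$ in $\partial_i^R(x)$ is divisible by the product (9).

Each factor of (9) is divisible by $q-q^{-1}$. There are at least two factors, because the weight $-(\alpha_i+\theta\alpha_i)\in\mathbb NI_\bullet$ of $\partial_i^R(x)$ is nonzero and is not a root.

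The last fact is classical. The involution $\theta$ of $\mathfrak g$ attached to the Satake diagram is the identity on $\mathfrak g_\bullet$. If $\alpha_i+\theta\alpha_i$ were a root, then $[e_i,\theta e_i]$ would be a nonzero element of $\mathfrak g_\bullet$ negated by $\theta$, which is impossible.

Thus Theorems A and B contain the two main theorems of [LYZ].
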